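# Duality Defects in $E_8$ for All Abelian Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the actions of Tambara-Yamagami categories $\mathrm{TY}(A,\chi,\tau)$ on the $E_8$ lattice vertex operator algebra, for every finite Abelian group $A$ and with the full associator. With one exception, they correspond to Weyl orbits of pairs consisting of a primitive sublattice with rootless complement and a quadratic form on it modulo 2. The bicharacter comes from the discriminant form, and the Frobenius-Schur indicator is an Arf invariant. The exception is a single action with $A=\mathbb Z_2^5$. We deduce a necessary and sufficient condition for a given Tambara-Yamagami category to act. For example, $\mathrm{Rep}(Q_8)$ does not act, and some $\mathrm{TY}(\mathbb Z_m,\chi,\tau)$ fails to act exactly when $8\mid m$. The lattice part of the classification holds for every positive definite even unimodular lattice.

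## 1 Introduction

Topological defect lines extend the notion of symmetry in a 2d CFT to operations that need not be invertible. The basic example is the Kramers-Wannier line, which arises when a theory is isomorphic to its orbifold by a finite Abelian group $A$ [2, 3]. When this line is its own orientation reversal, it generates a Tambara-Yamagami category $\mathrm{TY}(A,\chi,\tau)$ [4]. The fusion rules only see $A$. The bicharacter $\chi$ and the sign of $\tau$ determine the associator, and so play the role of an anomaly.

The goal of this paper is to find every such symmetry of the chiral $(E_8)_1$ theory. This is the only holomorphic vertex operator algebra (VOA) of central charge 8, so it is isomorphic to all of its orbifolds. Any obstruction to a duality defect is therefore more subtle than a failure of self-duality.

Burbano, Kulp and Neuser [1] treated cyclic groups. They showed that $\mathbb Z_m$ duality defects come from involutions of the invariant sub-VOA that "swap the axes" of its group of irreducible modules, gave an algorithm to list them, and carried it out for $m\le5$. They obtained the bicharacters only relative to one another, and posed the full associator as an open problem. Their method was applied to some Niemeier lattices in [5]. Volpato [6] gave a sufficient condition for self-duality under a cyclic group and rederived the four $\mathbb Z_2$ defects of $E_8$. The correspondence between symmetries and subalgebras was developed in [7, 8], and [7] determines the actions of the rank two unitary fusion categories on $E_8$.

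In another direction, Bischoff [9] (for $|A|$ odd) and Evans and Gannon [10] (in general) realized the center of every Tambara-Yamagami category by a $\mathbb Z_2$ orbifold of a lattice VOA. The categories of lattice orbifolds are studied further in [11, 12]. Those realizations choose the lattice to suit the category, so they do not say which categories act on a given theory.

We prove the following.

1. For any positive definite even unimodular lattice, we classify the duality defects whose group $A$ lies in a Cartan torus, with closed formulas for $A$, $\chi$, $\tau$ and the defect partition function (Theorem 1). This solves the associator problem of [1].
2. For $E_8$ there is exactly one other duality defect, and it has $A=\mathbb Z_2^5$ (Theorem 2).
3. We decide for every triple $(A,\chi,\tau)$ whether $\mathrm{TY}(A,\chi,\tau)$ acts on $E_8$ (Theorem 3). When $A$ has at most four generators, this gives the least central charge of a holomorphic VOA with that symmetry (Corollary 3).

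### 1.1 Outline of the Paper

In Section 2 we describe duality defects of holomorphic VOAs by involutions, and extract $\tau$ from the defect partition function. In Section 3 we apply this to lattice VOAs and compute the associators of the $\mathbb Z_2$ and $\mathbb Z_3$ defects of [1]. In Section 4 we complete the classification for $E_8$. In Section 5 we determine which categories occur. We close with some open problems in Section 6.

## 2 Duality Defects in Holomorphic VOAs

We write $\mathbf e(x)=e^{2\pi ix}$ and $q=\mathbf e(z)$, with $z$ in the upper half plane. For a finite Abelian group $A$, the least number of generators of its $p$-part is $\ell_p(A)$, and $A[2]$ is the subgroup killed by 2.

### 2.1 Fusion Category Actions

As in [1], a VOA is *nice* if it is simple, rational, $C_2$-cofinite, self-contragredient and of CFT type. It is *positive* if its irreducible modules, other than itself, have positive conformal weight.

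Let $V$ be nice and holomorphic, and let $W\subset V$ be a nice conformal subalgebra. Then $\mathrm{Rep}(W)$ is a modular tensor category, and $V$ is a Lagrangian algebra in it [13]. The $V$-modules in $\mathrm{Rep}(W)$ form a fusion category $\mathcal F=\mathrm{Rep}(W)_V$. We say that $\mathcal F$ *acts* on $V$ with fixed algebra $W$. Two actions are *conjugate* if an automorphism of $V$ carries one fixed algebra to the other.

We use two facts from [14, §4].

* **(F1)** There is a braided equivalence $\mathrm{Rep}(W)\cong\mathcal Z(\mathcal F)$ taking $V$ to $I(\mathbf 1)$, where $I$ is adjoint to the forgetful functor. The object $I(\mathbf 1)$ forgets to $\bigoplus_M M\otimes M^*$, summed over simple objects. Hence $\mathcal F$ has $\dim\mathrm{End}_W(V)$ simple objects, and $\mathrm{FPdim}\,\mathcal F=\mathrm{FPdim}\,V$.
* **(F2)** The fusion subcategories of $\mathcal F$ are the categories $\mathrm{Rep}(W')_V$ for the simple intermediate algebras $W\subset W'\subset V$.

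### 2.2 Fusion Category: Tambara-Yamagami

Let $A\ne0$. The simple objects of $\mathrm{TY}(A,\chi,\tau)$ are the elements of $A$ and a duality line $\mathcal N$, with $\mathcal N\otimes\mathcal N=\bigoplus_{a\in A}a$. Here $\chi$ is a symmetric non-degenerate bicharacter and
$$\tau=\varepsilon/\sqrt{|A|},\qquad \varepsilon=\pm1 .$$
The sign $\varepsilon$ is the Frobenius-Schur indicator of $\mathcal N$. Every fusion category with these fusion rules is of this form, and it determines $\varepsilon$ and the isomorphism class of $(A,\chi)$ [4].

The center has the following structure [15].

* **(Z1)** It contains an invertible object $J$, lying over $\mathbf 1$, that generates $\mathrm{Rep}(\mathbb Z_2)$. Condensing $\mathbf 1\oplus J$ gives $\mathcal Z(\mathrm{Vec}_A)$, whose simple objects form $A\times A$ with quadratic form $\theta(a,b)=\chi(a,b)$. The residual $\mathbb Z_2$ exchanges the two factors, and $I(\mathbf 1)$ becomes the subgroup $0\times A$.
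* **(Z2)** The simple objects with monodromy $-1$ around $J$ have dimension $\sqrt{|A|}$. There are two of them for each of the $|A|$ functions $\rho:A\to U(1)$ with $\rho(a+b)=\chi(a,b)\rho(a)\rho(b)$. Their twists satisfy $\theta^2=\tau\sum_a\rho(a)^{-1}$.

Conventions in the literature differ by $\chi\leftrightarrow\chi^{-1}$, and (Z1) fixes ours. The functions $\rho$ differ by characters, so only $a=0$ survives a sum over $\rho$. Summing over the objects $M$ in (Z2) therefore gives
$$\sum_M\theta_M^{2}=\sum_M\theta_M^{-2}=2|A|\,\tau. \tag{2.1}$$

### 2.3 Swapping the Axes

Call a nice VOA $U$ *pointed* if all its irreducible modules are simple currents. They then form an Abelian group $\mathrm{Irr}(U)$, with a quadratic form $\theta$ given by the braiding. If $U\subset V$ is conformal, then $V=\bigoplus_{x\in X}U_x$ for a Lagrangian subgroup $X\subset\mathrm{Irr}(U)$. The dual group $\hat X$ acts on $V$ with fixed algebra $U$.

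The next statement is Theorem 2 of [1] when $A$ is cyclic; see also [9, 10]. We include a proof for general $A$.

**Proposition 1.** *The fixed algebras of Tambara-Yamagami actions on $V$ are exactly the algebras $W=U^\sigma$, where $U\subsetneq V$ is a pointed conformal subalgebra and $\sigma$ is an involution of $U$ with $X\cap\sigma X=0$. The pair $(U,\sigma)$ is determined by $W$, and*
$$A\cong X,\qquad \chi(x,x')=\theta(x+\sigma x'). \tag{2.2}$$

*Proof.* Suppose a Tambara-Yamagami category acts. By (F1) and (Z1), $U=W\oplus J$ is a subalgebra of $V$. It is a simple current extension of $W$, so it is nice [16], and its modules are the local modules $\mathcal Z(\mathrm{Vec}_A)$ [13]. Let $\sigma$ be $+1$ on $W$ and $-1$ on $J$. Then (Z1) gives $X\cap\sigma X=0$ and (2.2).

Conversely, let $(U,\sigma)$ be given. Then $W=U^\sigma$ is nice [17], and $U=W\oplus J$ with $J$ a simple current. We have $U\boxtimes_WU_x\cong U_x\oplus U_{\sigma x}$. By Frobenius reciprocity and $X\cap\sigma X=0$, the $U_x$ with $0\ne x\in X$ are irreducible and pairwise non-isomorphic $W$-modules, each of Frobenius-Perron dimension 2.

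Thus $V$ is a sum of $|X|+1$ distinct irreducible $W$-modules. By (F1), $\mathcal F$ has $|X|+1$ simple objects and dimension $2|X|$. Its subcategory $\mathrm{Rep}(U)_V$ consists of $|X|$ invertible objects, labelled by $\mathrm{Irr}(U)/X$. The remaining simple object $\mathcal N$ has dimension $\sqrt{|X|}$ and is fixed by tensoring with each of them. So $\mathcal N\otimes\mathcal N$ contains each invertible object once, and by dimension it contains nothing else.

Finally, $J$ is the only non-trivial invertible summand of $V$, so $W$ determines $U$ and $\sigma$. ∎

The line $\mathcal N$ acts by $\sqrt{|A|}\,\sigma$ on $U$ and annihilates the other $U_x$. As in [1], we drop the prefactor and call
$$Z_\sigma(z)=\mathrm{tr}_U\,\sigma\,q^{L_0-c/24}$$
the defect partition function.

### 2.4 The Indicator from the Partition Function

Frobenius-Schur indicators are sums of squared twists in the center [18]. This suggests looking for $\tau$ at the cusp $1/2$.

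**Proposition 2.** *If $W$ is positive, then*
$$\tau=\lim_{y\to0^+}\frac{Z_\sigma(\tfrac12+iy)}{\mathrm{ch}_V(\tfrac12+iy)} .$$

*Proof.* The characters of $W$ transform under the modular data of $\mathrm{Rep}(W)$, and positivity makes the quantum dimensions equal to the Frobenius-Perron dimensions [19]. In particular, the twists $\mathbf e(h_M)$ of the objects in (Z2) are the ones given there.

We have $Z_\sigma=\mathrm{ch}_W-\mathrm{ch}_J$. The difference $S_{WM}-S_{JM}$ vanishes unless $M$ is one of the objects in (Z2), in which case $S_{WM}=-S_{JM}=1/(2\sqrt{|A|})$. Since $z/(2z+1)=-1/(-1/z-2)$,
$$Z_\sigma\Big(\frac z{2z+1}\Big)=\mathbf e\Big(\frac c{12}\Big)\sum_{M,M'}(S_{WM}-S_{JM})\,\theta_M^{-2}\,S_{MM'}\,\mathrm{ch}_{M'}(z).$$
By (2.1), the coefficient of $\mathrm{ch}_W(z)$ is $\mathbf e(c/12)\,\tau$. Similarly $\mathrm{ch}_V(z/(2z+1))=\mathbf e(c/12)\,\mathrm{ch}_V(z)$.

Now take $z=-\frac12+\frac i{4y}$, so that $z/(2z+1)=\frac12+iy$. As $y\to0$, positivity implies that the vacuum term $q^{-c/24}$ dominates both expressions. ∎

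## 3 Duality Defects in Lattice VOAs

In this section $L$ is any positive definite even unimodular lattice of rank $c$. We put $V=V_L$ and $\mathfrak h=L\otimes\mathbb C$. A *root* is a vector of norm 2.

We call a Tambara-Yamagami action *toral* if $U$ contains a Cartan subalgebra of $V_1$. After conjugation, $\hat X$ then lies in the torus $\mathrm{Hom}(L,\mathbb C^\times)$, and $U=V_K$ for a sublattice $K\subset L$ of finite index.

### 3.1 Automorphisms

The vertex operators of $V_K$ are built from a twisted group algebra, in which $\Gamma_\alpha\Gamma_\beta=(-1)^{(\alpha,\beta)}\Gamma_\beta\Gamma_\alpha$. Its modules form $\mathrm{Irr}(V_K)=K^*/K$, with $\theta(\lambda)=\mathbf e((\lambda,\lambda)/2)$. We need two standard facts [20].

* **(L1)** An automorphism preserving $\mathfrak h$ is a *lift* of an isometry $g\in O(K)$. It acts by $\Gamma_\alpha\mapsto u(\alpha)\Gamma_{g\alpha}$ and permutes $K^*/K$ through $g$. Every $g$ has lifts, and any two differ by an element of $\mathrm{Hom}(K,\mathbb C^\times)$.
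* **(L2)** Every automorphism of finite order is conjugate, by an inner automorphism, to a lift of an isometry $g$ that preserves a set of positive roots of $K$.

Inner automorphisms are generated by exponentials of zero modes of currents, so they extend to $V_L$. In (L2), $g$ fixes the sum of the positive roots, which is orthogonal to no root. Hence no root of $K$ is orthogonal to the fixed lattice $K^g$.

### 3.2 Involutions from Sublattices

Duality defects of free bosons are known to be tied to rational isometries [21]. Here we need the rational involutions. Let $P\subset L$ be a primitive sublattice of rank $k$, and let $\pi$ be the orthogonal projection onto $P\otimes\mathbb Q$. Define
$$g=2\pi-1,\qquad K=L\cap gL,\qquad \mathcal D=P^*/P,\qquad R=P\cap2P^* .$$
Unimodularity gives $\pi(L)=P^*$. A vector $x\in L$ lies in $K$ exactly when $2\pi x\in P$. It follows that
$$L/K\cong\mathcal D/\mathcal D[2],\qquad K^g=P,\qquad(1+g)K=R, \tag{3.1}$$
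and that $(x,gx')\equiv2(\pi x,\pi x')$ modulo 1 for $x,x'\in L$.

We call a function $Q:P\to\{\pm1\}$ *admissible* if
$$Q(\alpha+\beta)=(-1)^{(\alpha,\beta)}Q(\alpha)Q(\beta),\qquad Q|_R=1 .$$
The space $R/2P\cong\mathcal D[2]$ is the radical of the inner product on $P/2P$. So an admissible $Q$ is a non-degenerate quadratic form on the $\mathbb F_2$-space $P/R$, whose dimension is $k-\ell_2(\mathcal D)$. Its mean value is
$$\langle Q\rangle=(-1)^{\mathrm{Arf}(Q)}\,2^{-(k-\ell_2(\mathcal D))/2}. \tag{3.2}$$

Admissible forms always exist. Indeed, $Q_0(\alpha)=(-1)^{(\alpha,\alpha)/2}$ restricts to a character of $R/2P$, and we may multiply $Q_0$ by any extension of this character to $P/2P$. If $k>\ell_2(\mathcal D)$, both Arf invariants occur. If $k=\ell_2(\mathcal D)$, only $\mathrm{Arf}(Q)=0$ occurs.

**Proposition 3.** *Let $\sigma$ be a lift of $g$ to $V_K$, and for $\alpha\in P$ let $u(\alpha)$ be its eigenvalue on $\Gamma_\alpha$.*

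1. *The function $u$ is a character of $P$, and every character arises from some lift. Lifts with the same character are conjugate by an automorphism of $V_L$ that preserves $V_K$.*
2. *We have $\sigma^2=1$ if and only if $Q=uQ_0$ is admissible.*

*Proof.* (1) The function $u$ is multiplicative on $P$ because $\sigma$ is an automorphism. Every character of $P$ extends to $K$, so by (L1) all characters arise.

Two lifts with the same character differ by some $t\in\mathrm{Hom}(K/P,\mathbb C^\times)$. As $K/P$ is free, $t=s^2$ for some $s$ in the same group. We have $s(g\alpha)=s(\alpha)^{-1}$ because $\alpha+g\alpha\in P$. Hence $s^{-1}\sigma s=\sigma t$, and $s$ extends to a character of $L$.

(2) Let $\alpha\in K$ and $\beta=\alpha+g\alpha$. Applying $\sigma$ to $\Gamma_\alpha\Gamma_{g\alpha}$ gives $u(\alpha)u(g\alpha)=(-1)^{(\alpha,g\alpha)}u(\beta)$. Also $(\beta,\beta)/2\equiv(\alpha,g\alpha)$ modulo 2. Therefore
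$$\sigma^2\,\Gamma_\alpha=Q(\beta)\,\Gamma_\alpha .$$
By (3.1), $\sigma^2=1$ if and only if $Q|_R=1$. Since $2P\subset R$, this condition also forces $u$ to take values in $\{\pm1\}$. ∎

### 3.3 The Toral Classification

**Theorem 1.** *Let $P\subset L$ be primitive of rank $k$ with $2\mathcal D\ne0$. Let $Q$ be admissible, and put $r=c-k$. The corresponding involution $\sigma$ defines a toral action of $\mathrm{TY}(A,\chi,\tau)$ on $V_L$, with*
$$A=\mathcal D/\mathcal D[2],\qquad\chi(\lambda,\mu)=\mathbf e\big(2(\lambda,\mu)\big),\qquad\tau=\frac{(-1)^{\mathrm{Arf}(Q)}}{\sqrt{|A|}},$$
*and*
$$Z_\sigma(z)=\frac{\sum_{\alpha\in P}Q(\alpha)\,(-q)^{(\alpha,\alpha)/2}}{\eta(z)^{k-r}\,\eta(2z)^r}. \tag{3.3}$$
*This construction is a bijection from the $O(L)$-orbits of pairs $(P,Q)$ for which $P^\perp\subset L$ has no roots to the conjugacy classes of toral Tambara-Yamagami actions.*

*Proof.* *The group and bicharacter.* Take $U=V_K$. Then $X=L/K$ and $\sigma X=gL/K$, and these intersect trivially. So Proposition 1 applies. Since $\theta(x+gx')=\mathbf e((x,gx'))$, equations (2.2) and (3.1) give $A$ and $\chi$.

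*The partition function.* Only momenta $\alpha\in P$ contribute to the trace, with weight $u(\alpha)$. Each of the $k$ fixed bosons contributes $1/\eta(z)$, and each of the $r$ reflected bosons contributes $\eta(z)/\eta(2z)$. This gives (3.3).

*The sign.* Every irreducible $W$-module lies in an untwisted or $\sigma$-twisted $V_K$-module, and the twisted modules have weights at least $r/16>0$ [22]. So $W$ is positive and Proposition 2 applies.

Let $\Theta_L$ be the theta series of $L$. Using $\eta(z)^2/\eta(2z)=\sum_n(-1)^nq^{n^2}$, we find
$$\frac{Z_\sigma(\frac12+iy)}{\mathrm{ch}_V(\frac12+iy)}=\frac{\sum_{\alpha\in P}Q(\alpha)e^{-\pi y(\alpha,\alpha)}}{\Theta_L(\frac12+iy)}\,\Big(\sum_{n\in\mathbb Z}e^{-2\pi yn^2}\Big)^r .$$
As $y\to0$, Poisson summation on the cosets of $2P$ shows that the numerator is asymptotic to $\langle Q\rangle|\mathcal D|^{-1/2}y^{-k/2}$. The last factor is asymptotic to $(2y)^{-r/2}$. The denominator is asymptotic to $(2y)^{-c/2}$, because $\Theta_L$ is a modular form of weight $c/2\in4\mathbb Z$ with constant term 1. By (3.2), the limit is
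$$(-1)^{\mathrm{Arf}(Q)}\,2^{\ell_2(\mathcal D)/2}\,|\mathcal D|^{-1/2}=(-1)^{\mathrm{Arf}(Q)}\,|A|^{-1/2}.$$

*Surjectivity.* Given a toral action, we may assume that $U=V_K$ and that $\sigma$ lifts an involution $g$ as in (L2). The condition $X\cap\sigma X=0$ says that $K=L\cap gL$. Let $P$ be the sublattice of $L$ fixed by $g$. Then $g=2\pi-1$, and both $P$ and $P^\perp$ lie in $K$. So $P^\perp$ has no roots, and Proposition 3 supplies $Q$.

*Injectivity.* If $P^\perp$ has no roots, the centralizer of $P\otimes\mathbb C$ in $U_1$ is $\mathfrak h$. Hence $P\otimes\mathbb C$ is a Cartan subalgebra of $W_1$.

Suppose $\phi\in\mathrm{Aut}(V)$ carries the fixed algebra $W$ of $(P,Q)$ to the fixed algebra $W'$ of $(P',Q')$. By Proposition 1 it carries $(U,\sigma)$ to $(U',\sigma')$. Composing with an inner automorphism generated by $W'_1$, we may assume that it carries $P\otimes\mathbb C$ to $P'\otimes\mathbb C$. It then preserves $\mathfrak h$, and so induces an isometry of $L$ taking $(P,Q)$ to $(P',Q')$.

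Conversely, any such isometry lifts to $V$, and Proposition 3(1) shows that the two actions are conjugate. ∎

#### 3.3.1 Example: $\mathbb Z_2$ Duality Defects

The four $\mathbb Z_2$ defects of $E_8$ have $K=D_8$ and $P=D_7$. Their characters are $u(\alpha)=(-1)^{\alpha_1+\dots+\alpha_j}$ for $j=0,1,2,3$, and they fix $\mathfrak{so}(2j+1)\oplus\mathfrak{so}(15-2j)$ [1].

The space $P/R$ consists of the binary words of length 7 and even weight. The sum of $Q$ over it is $\mathrm{Re}\,[(1+i)^{7-j}(1-i)^j]$. This gives $\varepsilon=+,-,-,+$ respectively, in agreement with bosonization [23].

#### 3.3.2 Example: $\mathbb Z_3$ Duality Defects

Here $K=A_2\oplus E_6$, and $g$ is the diagram automorphism of one factor [1].

If $g$ flips $A_2$, then $P=A_1\oplus E_6$ and $P/R=E_6/2E_6$, on which $Q_0$ sums to $-8$. Multiplying $Q_0$ by $(-1)^{(w,\cdot)}$ multiplies this sum by $Q_0(w)$. The three defects have $w$ of norm 0, 2 and 4.

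If $g$ flips $E_6$, then $P=A_2\oplus D_4$ and $P/R$ is a sum of two planes. On each plane $Q_0$ sums to $-2$, and a non-trivial $u$ changes that sum to $+2$.

The seven defects therefore have the following associators.

| $P$ | $\chi(x,y)$ | Fixed Lie algebra | $\varepsilon$ |
|---|---|---|---|
| $A_1\oplus E_6$ | $\mathbf e(2xy/3)$ | $A_1\times E_6$ | $-$ |
| | | $A_1\times A_1\times A_5$ | $+$ |
| | | $A_1\times D_5\times\mathfrak u(1)$ | $-$ |
| $A_2\oplus D_4$ | $\mathbf e(xy/3)$ | $A_2\times F_4$ | $+$ |
| | | $A_1\times F_4\times\mathfrak u(1)$ | $-$ |
| | | $A_2\times C_4$ | $-$ |
| | | $A_1\times C_4\times\mathfrak u(1)$ | $+$ |

## 4 Duality Defects in $(E_8)_1$

From here on, $V=V_{E_8}$. A finite cyclic subgroup of $E_8$ always lies in a torus, but a general Abelian subgroup need not. We now show that only one non-toral case is relevant.

### 4.1 Pointed Subalgebras

Let $V^+_{\sqrt2E_8}$ be the subalgebra of $V_{\sqrt2E_8}$ fixed by a lift of $-1$. The argument below uses rootless lattices with an isometry acting trivially on the discriminant group. Such lattices are familiar from the study of extra automorphisms of orbifolds [24].

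**Proposition 4.** *A pointed conformal subalgebra $U\subset V$ is either conjugate to $V_K$ for a sublattice $K\subset E_8$, or isomorphic to $V^+_{\sqrt2E_8}$.*

*Proof.* Let $G=\hat X$, so that $U=V^G$. Choose a subgroup $B\subset G$ that is maximal among those fixing some Cartan subalgebra pointwise. After conjugation, $V^B=V_K$. If $B=G$ we are done, so suppose $B\neq G$.

The group $G/B$ acts on $V_K$, which is a simple current extension of $U$ graded by $B^\perp\subset X$. Each irreducible $V_K$-module is induced from an irreducible $U$-module, and so is graded by a coset of $B^\perp$ in $\mathrm{Irr}(U)$. Characters of $B^\perp$ act compatibly on such a module. Hence $G/B$ acts trivially on $\mathrm{Irr}(V_K)=K^*/K$.

Take an element of prime order $p$ in $G/B$. Conjugating by an inner automorphism of $V_K$, which commutes with $B$, we may assume that it lifts an isometry $g$ as in (L2). Maximality of $B$ gives $g\ne1$.

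Let $N\subset K$ be the orthogonal complement of $K^g$, and let $r\geq1$ be its rank. It has no roots. As $N$ is primitive in $K$, orthogonal projection maps $K^*$ onto $N^*$. So the inclusion $(1-g)K^*\subset K$ implies $(1-g)N^*\subset N$, and
$$\det N\le\det(1-g)|_N=p^{r/(p-1)}\le2^r .$$
The Hermite constants satisfy $\gamma_r<2$ for $r\le7$ and $\gamma_8=2$ [25]. Therefore
$$4\le\min_{0\neq\alpha\in N}(\alpha,\alpha)\le\gamma_r(\det N)^{1/r}\le2\gamma_r\le4 .$$
Equality holds throughout. Thus $r=8$, $p=2$, $N=K$, $g=-1$ and $K=2K^*$. The lattice $K/\sqrt2$ is then unimodular of rank 8 with no vectors of norm 1. Hence $K\cong\sqrt2E_8$.

Now $(V_K)_1=\mathfrak h$, so all of $G/B$ preserves $\mathfrak h$. By maximality of $B$, it embeds in $O(K)$. The only isometries of $\sqrt2E_8$ that act trivially on $K^*/K\cong E_8/2E_8$ are $\pm1$. So $G/B$ is generated by a lift of $-1$. All such lifts are conjugate, by the argument of Proposition 3(1), and so $U\cong V^+_{\sqrt2E_8}$. ∎

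### 4.2 The Exceptional Defect

Griess and Shimakura [26] determined the symmetries of $U=V^+_{\sqrt2E_8}$. This VOA is pointed, $\mathrm{Irr}(U)\cong\mathbb F_2^{10}$ is a quadratic space of plus type, and the natural map
$$\mathrm{Aut}(U)\longrightarrow O(\mathrm{Irr}(U),\theta)\cong O^+_{10}(2) \tag{4.1}$$
is an isomorphism.

**Theorem 2.** *Up to conjugacy, the Tambara-Yamagami actions on $V_{E_8}$ are:*

1. *the toral actions of Theorem 1, for which $A$ has at most four generators;*
2. *exactly one further action, with $A=\mathbb Z_2^5$, $\chi(x,y)=(-1)^{x\cdot y}$ and $\varepsilon=+1$.*

*Proof.* In the toral case, $\mathcal D$ is isomorphic to the discriminant groups of both $P$ and $P^\perp$. So it has at most $\min(k,8-k)\le4$ generators.

*Uniqueness.* By Proposition 4, a non-toral action has $U\cong V^+_{\sqrt2E_8}$, so $X\cong\mathbb F_2^5$. The map $(x,x')\mapsto x+\sigma x'$ identifies $\mathrm{Irr}(U)$ with $X\times X$. Under it, $\theta$ becomes $\chi$ and $\sigma$ exchanges the factors. A non-degenerate symmetric bilinear form on $\mathbb F_2^5$ cannot be alternating, and so has an orthonormal basis.

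It follows that for two non-toral actions there is an isometry $\mathrm{Irr}(U)\to\mathrm{Irr}(U')$ that takes $X$ to $X'$ and intertwines $\sigma$ with $\sigma'$. By surjectivity of (4.1), it is induced by an isomorphism $\phi:U\to U'$. By injectivity, $\phi\sigma\phi^{-1}=\sigma'$. Simple current extensions are unique [16], so $\phi$ extends to an automorphism of $V$.

*Existence.* The algebra $V$ has a Virasoro frame $T=L(\frac12,0)^{\otimes16}$ whose structure codes are the Reed-Muller codes [27]. Label the factors by the points of $\mathbb F_2^4$. For each irreducible $T$-summand of $V$, the positions of weight $\frac1{16}$ form a word of $\mathrm{RM}(1,4)$, the code of affine functions. The summands with no weight $\frac1{16}$ occur once each, and their positions of weight $\frac12$ run through $\mathrm{RM}(2,4)=\mathrm{RM}(1,4)^\perp$.

Let $\Sigma\subset\mathbb F_2^4$ consist of five affinely independent points. No non-zero word of $\mathrm{RM}(1,4)$ is supported in $\Sigma$, since such words have weight at least 8. No non-zero word of $\mathrm{RM}(2,4)$ is supported in $\Sigma$, since affine functions take arbitrary values on $\Sigma$.

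Let $\mathcal I\cong\mathrm{Ising}^{\boxtimes5}$ be the category of $T$-modules that are trivial outside $\Sigma$. We have shown that $V$ contains no non-trivial simple object of $\mathcal I$. By Frobenius reciprocity, the tensor functor $\mathcal I\to\mathrm{Rep}(T)_V$, $M\mapsto M\boxtimes V$, is fully faithful.

As a fusion category, Ising is $\mathrm{TY}(\mathbb Z_2,(-1)^{xy},+1/\sqrt2)$. Associators multiply in a Deligne product, so the product of the five duality lines generates $\mathrm{TY}(\mathbb Z_2^5,(-1)^{x\cdot y},+1/\sqrt{32})$. By (F2), this category acts on $V$. Its fixed algebra contains $T$, so it is framed and hence nice [27]. The action is not toral, because $A$ needs five generators. ∎

The exceptional line is a product of five Ising Verlinde lines. Every non-zero word of $\mathrm{RM}(1,4)$ meets $\Sigma$, so in terms of Ising characters its partition function is
$$Z_\sigma=\sum_{w\in\mathrm{RM}(2,4)}(-1)^{|w\cap\Sigma|}\,\mathrm{ch}_0^{16-|w|}\,\mathrm{ch}_{1/2}^{|w|}.$$

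## 5 Which Categories Act

Theorems 1 and 2 reduce the existence of an action to the existence of a lattice, which we can now decide.

### 5.1 Discriminant Forms

We recall some results of Nikulin [28, §§1.6–1.10]. Let $f:\mathcal D\to\mathbb Q/2\mathbb Z$ be a non-degenerate finite quadratic form, with bilinear form $b$. Its signature $s(f)\in\mathbb Z_8$ is defined by
$$\sum_{x\in\mathcal D}\mathbf e(f(x)/2)=\sqrt{|\mathcal D|}\;\mathbf e(s(f)/8),$$
and satisfies $s(f)\equiv\ell_2(\mathcal D)$ modulo 2. The form is an orthogonal sum of cyclic blocks $\langle a/p^j\rangle$ with $p\nmid a$, and of blocks
$$\mathsf H_j=2^{-j}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\mathsf F_j=2^{-j}\begin{pmatrix}2&1\\1&2\end{pmatrix}$$
on $\mathbb Z_{2^j}^2$. Attach to these blocks the numbers $a$, $-1$ and $3$ respectively. Let $w_p$ be the product of the numbers of the $p$-blocks, multiplied by the prime-to-$p$ part of $|\mathcal D|$.

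By [28, Theorem 1.10.1], $f$ is the discriminant form of a positive definite even lattice of rank $k$ if and only if the following hold.

* **(N1)** $k\equiv s(f)$ modulo 8, and $k\ge\ell_p(\mathcal D)$ for all $p$.
* **(N2)** $w_p$ is a square modulo $p$ for each odd $p$ with $\ell_p(\mathcal D)=k$.
* **(N3)** $w_2\equiv\pm1$ modulo 8 if $\ell_2(\mathcal D)=k$ and $f$ has no orthogonal summand $\langle\pm\frac12\rangle$.

These conditions do not depend on the decomposition. By gluing, $f$ is the discriminant form of a rank $k$ primitive sublattice of some positive definite even unimodular lattice of rank $c$ exactly when both $(f,k)$ and $(-f,c-k)$ satisfy them.

### 5.2 The Criterion

We need two kinds of invariant of $(A,\chi)$.

**Odd primes.** Diagonalize $\chi$ on the $p$-part of $A$ as $\prod_i\mathbf e(a_ix_iy_i/p^{j_i})$. Let $\Delta_p$ be the Legendre symbol modulo $p$ of the product of $\prod_ia_i$ with the prime-to-$p$ part of $|A|$. Consider the conditions:

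* **(O4)** For each odd $p$, either $\ell_p(A)\le3$, or $\ell_p(A)=4$ and $\Delta_p=1$.
* **(O3)** For each odd $p$, either $\ell_p(A)\le2$, or $\ell_p(A)=3$ and $\Delta_p=\left(\frac{-1}p\right)$.

Note that (O3) implies (O4).

**Covers.** A *cover* of $(A,\chi)$ is a non-degenerate finite quadratic form $(\mathcal D_0,f_0)$ such that $\mathcal D_0$ has no direct summand $\mathbb Z_2$ and
$$\big(\mathcal D_0/\mathcal D_0[2],\ \mathbf e(2b)\big)\cong(A,\chi).$$
There are finitely many covers, and at least one. To get one, halve the bilinear form of $\chi$ on the odd part. On the 2-part, decompose that form into blocks of the three shapes above [29], and replace each $2^j$ by $2^{j+1}$.

A cover has two invariants. The first is $s=s(f_0)$. The second is $\delta$, which is $+1$ if $w_2\equiv\pm1$ modulo 8 and $-1$ otherwise.

**Theorem 3.** *The category $\mathrm{TY}(A,\chi,\varepsilon/\sqrt{|A|})$ acts on $V_{E_8}$ if and only if either $A\cong\mathbb Z_2^5$ and $\varepsilon=+1$, or (O4) holds, $n=\ell_2(A)$ is at most 4, and some cover satisfies the condition in the following table.*

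| $n$ | $\varepsilon=+1$ | $\varepsilon=-1$ |
|---|---|---|
| 0 | always | always |
| 1 | always | $s\in\{3,5\}$; or (O3) and $s=7$; or (O3) and $(s,\delta)=(1,-1)$ |
| 2 | $(s,\delta)\ne(0,+1)$ | $s=4$; or (O3) and $s=6$ |
| 3 | $s\in\{3,5\}$ | (O3) and $(s,\delta)=(5,+1)$ |
| 4 | $(s,\delta)=(4,+1)$ | never |

*Proof.* By Theorem 2 it suffices to treat toral actions. By Theorem 1, we must find a primitive $P\subset E_8$ whose discriminant form gives $(A,\chi)$. The sign $+1$ is then always available, and the sign $-1$ is available exactly when $k>\ell_2(\mathcal D)$.

Collecting the blocks of exponent 2, the discriminant forms that give $(A,\chi)$ are the sums $f=f_0\oplus E$, where $f_0$ is a cover and $E$ is a form on $\mathbb Z_2^d$. Then $\ell_2(\mathcal D)=n+d$ and $|\mathcal D|=2^{n+d}|A|$.

Put $t=s(E)$. Call $E$ *odd* if it has a summand $\langle\pm\frac12\rangle$. As $f_0$ takes integer values on $\mathcal D_0[2]$, the form $f$ has such a summand exactly when $E$ does. For $d\le3$ the possibilities are:

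* $d=0$, with $t=0$;
* $d=1$, odd, with $t=\pm1$;
* $d=2$, either odd with $t\in\{0,\pm2\}$, or $\mathsf H_1$ with $t=0$, or $\mathsf F_1$ with $t=4$;
* $d=3$, odd, with $t\in\{\pm1,\pm3\}$.

The signature condition and the conditions at 2, for $(f,k)$ and $(-f,8-k)$, become:

* **(i)** $k\equiv s+t$ modulo 8, and $n+d\le\min(k,8-k)$.
* **(ii)** If $n+d=\min(k,8-k)$ and $E$ is not odd, then $\delta=(-1)^v$, where $v$ is the number of blocks $\mathsf F_1$ in $E$.

In particular $n\le4$, $s\equiv n$ and $k\equiv n+d$ modulo 2. The sign $-1$ requires $n+d<k$.

At an odd prime, the Legendre symbol of $w_p$ is $\left(\frac2p\right)^{\ell_p(A)+n+d}\Delta_p$. When $\ell_p(A)$ equals $k$ or $8-k$, the exponent is even. Replacing $f$ by $-f$ multiplies the symbol by $\left(\frac{-1}p\right)^{\ell_p(A)}$. So the odd conditions are equivalent to (O4) when $k=4$, and to (O3) when $k=5$. They imply (O4) for every $k$, and they imply (O3) for every $k\ge5$.

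Assume (O4) from now on.

*Case $n=0$.* Take $k=4$ and $d\le2$ with $t=4-s$. Then $n+d<4$, so both signs occur.

*Case $n=1$.* Taking $k=4$ and $d=3$ realizes $\varepsilon=+1$ for every odd $s$. For $\varepsilon=-1$, the possible pairs $(k,d)$ are $(3,0)$, $(4,1)$, $(5,0)$, $(5,2)$, $(6,1)$ and $(7,0)$.

* The values $s=3,5$ are realized by $(4,1)$.
* The value $s=7$ forces $k\ge5$, and hence (O3). It is then realized by $(5,2)$ with $E$ odd.
* The value $s=1$ forces $(k,d)=(5,2)$ and $E=\mathsf F_1$. This works exactly when (O3) holds and $\delta=-1$.

*Case $n=2$.* The possible pairs are $(2,0)$, $(3,1)$, $(4,2)$, $(4,0)$, $(5,1)$ and $(6,0)$. The pair $(4,2)$ with $E$ odd realizes $\varepsilon=+1$ for $s=2,4,6$. The value $s=0$ forces $(4,2)$ and $E=\mathsf F_1$, which works exactly when $\delta=-1$.

Only the last three pairs allow $\varepsilon=-1$, and they force $s\in\{4,6\}$. The value $s=4$ is realized by $(4,0)$. The value $s=6$ forces $k\ge5$, and under (O3) it is realized by $(5,1)$.

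*Case $n=3$.* The possible pairs are $(3,0)$, $(4,1)$ and $(5,0)$, so $s\in\{3,5\}$. The pair $(4,1)$ realizes $\varepsilon=+1$ for both values. Only $(5,0)$ allows $\varepsilon=-1$, and it works exactly when (O3) holds and $(s,\delta)=(5,+1)$.

*Case $n=4$.* Only $(k,d)=(4,0)$ is possible. It works exactly when $(s,\delta)=(4,+1)$, and gives only $\varepsilon=+1$. ∎

#### 5.2.1 Example: Cyclic Groups

Let $\chi_a(x,y)=\mathbf e(axy/m)$ on $\mathbb Z_m$, with $m\geq2$ and $a$ prime to $m$. Let $m'$ be the odd part of $m$.

**Corollary 1.** *The category $\mathrm{TY}(\mathbb Z_m,\chi_a,\varepsilon/\sqrt m)$ fails to act on $V_{E_8}$ if and only if*
$$\varepsilon=-1,\qquad8\mid m,\qquad a\equiv1\ (\mathrm{mod}\ 8),\qquad\left(\frac a{m'}\right)=1,$$
*where the last symbol is the Jacobi symbol.*

*Proof.* Condition (O3) holds. By Theorem 3, the category fails to act exactly when $m$ is even, $\varepsilon=-1$, and every cover has $(s,\delta)=(1,+1)$.

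For even $m$, the covers are $f_0(x)=a'x^2/2m$ on $\mathbb Z_{2m}$, with $a'>0$ and $a'\equiv a$ modulo $m$. Here $\delta=+1$ exactly when $a'\equiv\pm1$ modulo 8. The classical Gauss sum gives $\mathbf e(s/8)=\mathbf e(\pm1/8)\left(\frac m{a'}\right)$ for $a'\equiv\pm1$ modulo 4.

By quadratic reciprocity, $(s,\delta)=(1,+1)$ if and only if $a'\equiv1$ modulo 8 and $\left(\frac{a'}{m'}\right)=1$. If $8\mid m$, this condition depends only on $a$. Otherwise we can choose $a'\not\equiv1$ modulo 8. ∎

The first failure occurs at $m=8$, beyond the range tabulated in [1].

#### 5.2.2 Example: $\mathrm{Rep}(D_8)$ and $\mathrm{Rep}(Q_8)$

The representation categories of the dihedral and quaternion groups of order 8 are $\mathrm{TY}(\mathbb Z_2^2,\chi,+\frac12)$ and $\mathrm{TY}(\mathbb Z_2^2,\chi,-\frac12)$, with $\chi$ alternating [4]. The covers are $\mathsf H_2$, with $(s,\delta)=(0,+1)$, and $\mathsf F_2$, with $(s,\delta)=(0,-1)$. The row $n=2$ gives the following.

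**Corollary 2.** *The category $\mathrm{Rep}(D_8)$ acts on $V_{E_8}$, and $\mathrm{Rep}(Q_8)$ does not.*

### 5.3 The Least Central Charge

**Corollary 3.** *If $A$ has $\ell$ generators, every $\mathrm{TY}(A,\chi,\tau)$ acts on a holomorphic lattice VOA of central charge $8\lceil\ell/4\rceil+8$. For $\ell\le4$, the least central charge of a nice holomorphic VOA on which it acts is 8 if it satisfies the criterion of Theorem 3, and 16 otherwise.*

*Proof.* Put $c=8\lceil\ell/4\rceil+8$ and $k=c/2$, so that $k\ge\ell+4$. Choose any cover $f_0$. Forms $E$ with $d\le3$ attain every signature, so we can arrange $s+t\equiv k$ modulo 8. Then $f=f_0\oplus E$ has $\ell_p(\mathcal D)<k$ for all $p$. So both $(f,k)$ and $(-f,k)$ satisfy (N1)–(N3), and Theorem 1 realizes both signs.

For the second statement, the central charge of a non-trivial nice holomorphic VOA is a positive multiple of 8, and $V_{E_8}$ is the only one with $c=8$ [30]. ∎

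## 6 Conclusion

The Tambara-Yamagami symmetries of the chiral $E_8$ theory are one exceptional action and a family governed by sublattices of $E_8$. In the family, the discriminant form gives the group and bicharacter, and an Arf invariant gives the indicator. Although the theory is self-dual under every gauging, infinitely many of these categories fail to act on it, even for cyclic groups.

### Open Problems

1. **Higher $n$-ality defects.** Proposition 4 does not use the involution. It should therefore reduce the study of other group extensions of $\mathrm{Vec}_A$ to finite subgroups of $\mathrm{Aut}(V_K)$ and of $O^+_{10}(2)$. Which extensions occur?
2. **Larger central charge.** Theorem 1 covers the toral defects of all holomorphic lattice VOAs, but the Hermite bound in Proposition 4 is special to rank 8. What are the non-toral defects at $c=16$ and $c=24$?
3. **Counting.** Theorem 1 describes the $\mathbb Z_m$ defects as orbits of sublattices with quadratic forms. Does the Siegel mass formula give a closed expression for their weighted number?

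## References

[1] I. M. Burbano, J. Kulp and J. Neuser, *Duality defects in $E_8$*, JHEP 10 (2022) 186, arXiv:2112.14323.

[2] J. Fröhlich, J. Fuchs, I. Runkel and C. Schweigert, *Kramers-Wannier duality from conformal defects*, Phys. Rev. Lett. 93 (2004) 070601.

[3] C.-M. Chang, Y.-H. Lin, S.-H. Shao, Y. Wang and X. Yin, *Topological defect lines and renormalization group flows in two dimensions*, JHEP 01 (2019) 026.

[4] D. Tambara and S. Yamagami, *Tensor categories with fusion rules of self-duality for finite abelian groups*, J. Algebra 209 (1998) 692.

[5] S. Grover, S. Hegde and D. P. Jatkar, *Duality defects in $D_n$-type Niemeier lattice CFTs*, arXiv:2312.17165.

[6] R. Volpato, *Monstrous parafermionic defects and other non-invertible symmetries in chiral CFTs*, arXiv:2609.03043.

[7] B. C. Rayhaun, *Bosonic rational conformal field theories in small genera, chiral fermionization, and symmetry/subalgebra duality*, arXiv:2303.16921.

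[8] S. Möller and B. C. Rayhaun, *Equivalence relations on vertex operator algebras, II*, arXiv:2410.18166.

[9] M. Bischoff, *Conformal net realizability of Tambara-Yamagami categories and generalized metaplectic modular categories*, arXiv:1803.04949.

[10] D. E. Evans and T. Gannon, *Tambara-Yamagami, loop groups, bundles and KK-theory*, arXiv:2003.09672.

[11] C. Galindo, S. Lentner and S. Möller, *Computing $G$-crossed extensions and orbifolds of vertex operator algebras*, arXiv:2409.16357.

[12] T. Gannon and A. Riesen, *Orbifolds of pointed vertex operator algebras I*, arXiv:2410.00809.

[13] Y.-Z. Huang, Commun. Contemp. Math. 10 (2008) 871; Y.-Z. Huang, A. Kirillov and J. Lepowsky, Commun. Math. Phys. 337 (2015) 1143; T. Creutzig, S. Kanade and R. McRae, arXiv:1705.05017.

[14] A. Davydov, M. Müger, D. Nikshych and V. Ostrik, *The Witt group of non-degenerate braided fusion categories*, J. reine angew. Math. 677 (2013) 135.

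[15] S. Gelaki, D. Naidu and D. Nikshych, *Centers of graded fusion categories*, arXiv:0905.3117, §§3–4; M. Izumi, Rev. Math. Phys. 13 (2001) 603.

[16] H. Yamauchi, J. Pure Appl. Algebra 189 (2004) 315; C. Dong and G. Mason, Int. Math. Res. Not. (2004) 2989.

[17] S. Carnahan and M. Miyamoto, *Regularity of fixed-point vertex operator subalgebras*, arXiv:1603.05645.

[18] S.-H. Ng and P. Schauenburg, *Frobenius-Schur indicators and exponents of spherical categories*, Adv. Math. 211 (2007) 34.

[19] Y. Zhu, J. Amer. Math. Soc. 9 (1996) 237; C. Dong, X. Jiao and F. Xu, Trans. Amer. Math. Soc. 365 (2013) 6441; C. Dong, X. Lin and S.-H. Ng, Algebra Number Theory 9 (2015) 2121.

[20] C. Dong and K. Nagatomo, Contemp. Math. 248 (1999) 117; G. Höhn and S. Möller, *Systematic orbifold constructions of Schellekens' vertex operator algebras from Niemeier lattices*, J. London Math. Soc. 106 (2022), §2.

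[21] C. Bachas, I. Brunner and D. Roggenkamp, *A worldsheet extension of $O(d,d;\mathbb Z)$*, JHEP 10 (2012) 039.

[22] B. Bakalov and V. Kac, *Twisted modules over lattice vertex algebras*, arXiv:math/0402315; B. Bakalov and J. Elsinger, arXiv:1502.04756; C. Dong, L. Ren and F. Xu, Adv. Math. 321 (2017) 1.

[23] R. Thorngren, *Anomalies and bosonization*, Commun. Math. Phys. 378 (2020) 1775; W. Ji, S.-H. Shao and X.-G. Wen, Phys. Rev. Research 2 (2020) 033317.

[24] C. H. Lam and H. Shimakura, *Extra automorphisms of cyclic orbifolds of lattice vertex operator algebras*, arXiv:2103.08085.

[25] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, Springer, Chapter 1.

[26] R. L. Griess, *A vertex operator algebra related to $E_8$ with automorphism group $O^+(10,2)$*, in The Monster and Lie Algebras, de Gruyter (1998); H. Shimakura, arXiv:math/0311141 and arXiv:1009.4752, §1.4.

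[27] C. Dong, R. L. Griess and G. Höhn, Commun. Math. Phys. 193 (1998) 407; R. L. Griess and G. Höhn, *Virasoro frames and their stabilizers for the $E_8$ lattice type vertex operator algebra*, J. reine angew. Math. 561 (2003) 1.

[28] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980) 103.

[29] C. T. C. Wall, *Quadratic forms on finite groups, and related topics*, Topology 2 (1963) 281.

[30] C. Dong and G. Mason, *Holomorphic vertex operator algebras of small central charge*, Pacific J. Math. 213 (2004) 253.
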